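\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rank}{\operatorname{rank}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Orthogonal objects and spanning classes on K3 surfaces}
\author{Claude}
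\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
We ask which objects in the derived category of a K3 surface have a non-zero orthogonal. Under a condition on the Mukai lattice, which holds for every K3 surface of Picard number one, we show that such an object is Bridgeland semistable up to shifts, orthogonal to a spherical object, or torsion on a twisted Fourier--Mukai partner. It follows that any collection of objects which spans the numerical Grothendieck group over $\bQ$ is a spanning class.
\end{abstract}

\section{Introduction}

Let $X$ be a complex projective K3 surface and $D^b(X)$ be the bounded derived category of coherent sheaves on $X$. The numerical Grothendieck group $\cN(X)$, with the Mukai pairing
$$
 (v(E), v(F)) = -\chi(E,F),
$$
is an even lattice of signature $(2,\rho)$, where $\rho$ is the Picard number. A {\em root} is an element $\delta \in \cN(X)$ with $(\delta,\delta)=-2$. The {\em orthogonal} of an object $E$ is the full subcategory
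$$
 E^\perp = \{ A \in D^b(X) \mid \Hom^*(E,A)=0 \}.
$$
By Serre duality, $A \in E^\perp$ if and only if $E \in A^\perp$. A collection of objects is a {\em spanning class} \cite{Bri99} if no non-zero object is orthogonal to all of them.

On a smooth projective curve, objects with a non-zero orthogonal are described by the semistability criterion of Faltings \cite{Fal93}. They are the complexes whose cohomology sheaves are all torsion or all semistable of the same slope. In particular, any collection which spans the numerical Grothendieck group of a curve is a spanning class. This fails for surfaces, even rational ones: the exceptional collection of Krah \cite{Kra24} is a basis of the Grothendieck group, and its orthogonal is a phantom category. A K3 surface has no non-trivial semiorthogonal decomposition, but $E^\perp$ need not be admissible, so this does not prevent it from being non-zero and numerically trivial.

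We study this problem under the following condition:
\begin{equation} \label{eq:star}
 \text{there is no pair of roots $\delta,\delta' \in \cN(X)$ with $(\delta,\delta')=1$.}
\end{equation}
Such a pair spans a negative definite lattice of rank two, so \eqref{eq:star} holds whenever $\rho=1$. It also holds if there is a prime $p \equiv 2 \bmod 3$ such that $D^2 \in 2p\bZ$ for every divisor $D$, since the form $a^2-ab+b^2$ is anisotropic modulo $p$ and hence is not pulled back from a hyperbolic plane. The K3 cover of a very general Enriques surface is an example with $\rho=10$.

Let $\Stab^\dagger(X)$ be the distinguished component of the space of stability conditions \cite{Bri07,Bri08}.

\begin{theorem} \label{th:main}
Assume \eqref{eq:star}, and let $E$ be an object of $D^b(X)$ with $E^\perp \ne 0$. Then at least one of the following holds:
\begin{enumerate}
 \item[(i)] There is $\sigma \in \Stab^\dagger(X)$ for which every Harder--Narasimhan factor of $E$ has an integer phase.
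 \item[(ii)] The category $E^\perp$ contains a spherical object.
 \item[(iii)] There are a twisted K3 surface $(Y,\alpha)$ and an equivalence $\Phi : D^b(X) \to D^b(Y,\alpha)$ such that the support of $\Phi(E)$ is a proper subset of $Y$.
\end{enumerate}
\end{theorem}

No assumption is made on $\Hom^*(E,E)$, so the theorem applies to direct sums. In each of the three cases, the classes of all direct summands of $E$ lie in a hyperplane of $\cN(X) \otimes \bR$. It is the kernel of the imaginary part of the central charge, of the pairing with the spherical object, and of the rank on $Y$ respectively. This gives the following:

\begin{corollary} \label{cr:span}
Assume \eqref{eq:star}. Any objects $E_1,\dots,E_n$ whose Mukai vectors span $\cN(X) \otimes \bQ$ form a spanning class of $D^b(X)$.
\end{corollary}

Adjunction and \cite[Theorem 2.3]{Bri99} then show that a Fourier--Mukai functor can be tested on any such objects. Three of them suffice when $\rho=1$.

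\begin{corollary} \label{cr:functor}
In the situation of Corollary \ref{cr:span}, let $\Psi$ be a Fourier--Mukai functor from $D^b(X)$ to the derived category of a smooth projective variety. If $\Psi(E_i)=0$ for all $i$, then $\Psi=0$. If $\Psi$ is bijective on $\Hom^*(E_i,E_j)$ for all $i$ and $j$, then it is fully faithful.
\end{corollary}

A collection as in Corollary \ref{cr:span} need not split-generate $D^b(X)$; see Remark \ref{rm:split}. We have not been able to remove the condition \eqref{eq:star}. Each of (ii) and (iii) clearly implies $E^\perp \ne 0$, but we do not prove that (i) does.

The closest earlier result that we know goes in the opposite direction: Bayer shows in the appendix to \cite{Ouc20} that a spherical object has a non-zero orthogonal when $\rho=1$. Our proof minimizes the mass of $E$ over normalized stability conditions. The idea of simplifying an object by moving in $\Stab^\dagger(X)$ comes from Bayer and Bridgeland \cite{BB17}. Boundary points with massless objects are studied by Broomhead, Pauksztello, Ploog and Woolf \cite{BPPW}, and Fan, Lee and Li \cite{FLL} use mass functions extended over the root hyperplanes to give a criterion for the contractibility of $\Stab^\dagger(X)$. The new ingredient is Theorem \ref{th:inequality}, an inequality between the differentials of the masses of two orthogonal objects, which remains valid on the root hyperplanes. It is a relative of Mukai's lemma \cite{Muk87,HMS08}.

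The paper has four more sections. Section \ref{sc:filtered} contains the linear algebra that we need. In Section \ref{sc:limit}, we construct limits of stability conditions on the root hyperplanes. The inequality is proved in Section \ref{sc:inequality}, and Theorem \ref{th:main} in Section \ref{sc:minimum}.

\section{Filtered complexes} \label{sc:filtered}

A {\em filtered complex} is a complex $V$ of vector spaces with a finite decreasing filtration indexed by $\bR$, such that each $H^*(\gr^c V)$ is finite-dimensional. An element of $H^k(\gr^c V)$ is said to have {\em level} $k+c$. We write $V^{\le c}$ for the quotient of $V$ by the part of filtration index greater than $c$.

By the normal form of Barannikov \cite{Bar94}, $V$ is filtered quasi-isomorphic to a direct sum of complexes of the following two kinds, to each of which we attach an interval called its {\em bar}:
\begin{itemize}
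 \item A one-dimensional complex of level $a$. Its bar is $[a,\infty)$.
 \item An acyclic complex with basis $\xi$ and $d\xi$ of levels $a$ and $b+1$, where $a<b$. Its bar is $[a,b)$.
\end{itemize}
The summands are determined by the dimensions of the cohomology groups of the subquotients of the filtration. Let $N_V(s)$ be the number of bars containing $s$. One checks on each summand that
\begin{equation} \label{eq:N}
 N_V(s) = \sum_{k \in \bZ} \dim H^k(V^{\le s-k}).
\end{equation}
Set
$$
 e(V) = \sum_{k,c} \dim H^k(\gr^c V) \, e^{\ii\pi(k+c)},
 \qquad
 I(V) = \pi \int_0^1 N_V(s) \sin \pi s \, ds.
$$
Both are additive for direct sums, and $e(V \otimes V')=e(V)e(V')$. A finite bar $[a,b)$ contributes $\cos \pi a - \cos \p b$ to $\Re e(V)$, so that
\begin{equation} \label{eq:acyclic}
 \Re e(V) = \pi \int_{\bR} N_V(s) \sin \pi s \, ds
\end{equation}
when $V$ is acyclic. If in addition the levels lie in $[0,2]$, then every bar is contained in $[0,1]$. This proves the following:

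\begin{lemma} \label{lm:acyclic}
If $V$ is acyclic with levels in $[0,2]$, then $\Re e(V)=I(V)$.
\end{lemma}

\begin{lemma} \label{lm:injective}
Let $U \to V$ be a morphism of filtered complexes with non-negative levels. If $H^k(\gr^c U) \to H^k(\gr^c V)$ is injective whenever $k+c<1$, then $I(U) \le I(V)$.
\end{lemma}

\begin{proof}
Let $C$ be the cone. If $k+c<1$, then $H^{k-1}(\gr^c V)=0$, and hence $H^{k-1}(\gr^c C)=0$. It follows that $H^{k-1}(C^{\le s-k})=0$ for $s<1$, so that $H^k(U^{\le s-k})$ injects into $H^k(V^{\le s-k})$. Now use \eqref{eq:N}.
\end{proof}

Let $V^\dagger = V^\vee[-2]$ be the shifted dual with the dual filtration. This operation sends the level $a$ to $2-a$, and $e(V^\dagger)=\overline{e(V)}$.

\begin{lemma} \label{lm:tensor}
Let $P$ and $Q$ be filtered complexes with levels in $[0,2]$, and let $\varepsilon \ge 0$. Assume that
\begin{equation} \label{eq:hyp}
 \Re \big( e^{-\ii\pi t} e(R) \big)
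 + \pi \int_0^t N_R(s) \sin \pi(t-s) \, ds \ge -\varepsilon
\end{equation}
for $R=P,P^\dagger$ and all $t \in [0,1]$. Then one has
$$
 I(P \otimes Q) + I(P^\dagger \otimes Q^\dagger) - \Re \big( e(P)e(Q) \big)
 \ge -\varepsilon \dim H^*(Q).
$$
\end{lemma}

\begin{proof}
By additivity, we may assume that $Q$ is acyclic or one-dimensional.

If $Q$ is acyclic, then $U=P \otimes Q$ is acyclic with levels in $[0,4]$, so its bars are contained in $[0,3]$. A bar $[a,b)$ of $U$ corresponds to a bar $[3-b,3-a)$ of $P^\dagger \otimes Q^\dagger = U^\vee[-4]$. Hence
$$
 I(P^\dagger \otimes Q^\dagger) = \pi \int_2^3 N_U(s) \sin \pi s \, ds,
$$
and by \eqref{eq:acyclic} the left hand side of the assertion is
$$
 -\pi \int_1^2 N_U(s) \sin \pi s \, ds \ge 0.
$$

Let $Q$ be one-dimensional. By replacing $(P,Q)$ with $(P^\dagger,Q^\dagger)$ if necessary, we may assume that its level is $1-t$ with $t \in [0,1]$. Then
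$$
 I(P \otimes Q) = \pi \int_0^t N_P(s) \sin \pi(t-s) \, ds,
 \qquad
 -e(P)e(Q) = e^{-\ii\pi t} e(P).
$$
Since $I(P^\dagger \otimes Q^\dagger) \ge 0$, the assertion follows from \eqref{eq:hyp}.
\end{proof}

\section{Stability conditions near root hyperplanes} \label{sc:limit}

We write $\cN=\cN(X)$ and extend $\chi=-(\ ,\ )$ bilinearly to $\cN_\bC$. The central charge of a stability condition $\sigma$ is written as $Z=(\Omega,-)$ with $\Omega \in \cN_\bC$. The {\em mass} $m_\sigma(E)$ is the sum of $|Z(S)|$ over the stable factors $S$ of $E$, and $\phi^\pm_\sigma(E)$ are their largest and smallest phases. The class of a stable object satisfies $(v,v) \ge -2$. We use the following facts:
\begin{itemize}
 \item Let $\cP^+$ be the distinguished component of the set of $\Omega$ whose real and imaginary parts span a positive definite plane. The map $\sigma \mapsto \Omega$ is a covering from $\Stab^\dagger(X)$ onto the complement in $\cP^+$ of the hyperplanes $\delta^\perp$ for all roots $\delta$ \cite[Theorem 1.1]{Bri08}.
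 \item The functions $m_\sigma(E)$ and $\phi^\pm_\sigma(E)$ are continuous in $\sigma$ \cite[Section 8]{Bri07}, and stability of an object is an open condition \cite[Section 2]{BB17}.
 \item The mass is subadditive on distinguished triangles \cite[Proposition 3.3]{Ike21}.
 \item For any $\sigma \in \Stab^\dagger(X)$, every root is the class of a $\sigma$-semistable object \cite[Theorem 6.8]{BM14}.
\end{itemize}
We say that $\Omega \in \cP^+$, or a stability condition over it, is {\em normalized} if $\Re \Omega$ and $\Im \Omega$ are orthonormal.

Fix a normalized $\Omega_0 \in \cP^+$. Let $\Pi$ be the plane spanned by its real and imaginary parts, and put $Z_0=(\Omega_0,-)$. In this section and the next, we assume that the roots in $\Pi^\perp$ are $\pm\delta_1,\dots,\pm\delta_k$ with $\delta_1,\dots,\delta_k$ mutually orthogonal, where $k=0$ is allowed. Since $\Pi^\perp$ is negative definite, this is automatic under \eqref{eq:star}. Let $\cN' \subset \cN_\bR$ be the orthogonal complement of $\delta_1,\dots,\delta_k$.

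A non-zero class $v \in \cN$ is called {\em heavy} if $(v,v) \ge -2$ and $v \ne \pm\delta_j$ for all $j$. A stable object is heavy if its class is. The formula $\|v\|^2 = 2|Z_0(v)|^2-(v,v)$ defines a Euclidean norm on $\cN_\bR$, which we extend to a Hermitian norm on $\cN_\bC$. A heavy class satisfies $Z_0(v) \ne 0$ and $2|Z_0(v)|^2 \ge \|v\|^2-2$. Hence there is $c>0$ such that
\begin{equation} \label{eq:support}
 |Z(v)| \ge c\|v\|
\end{equation}
for all heavy $v$ and all $\Omega$ near $\Omega_0$.

Consider the vectors
\begin{equation} \label{eq:chart}
 \Omega = \Omega' - \frac12 \sum_{j=1}^k r_j e^{\ii\pi\vartheta_j} \delta_j,
\end{equation}
where $\Omega'$ runs over a small ball around $\Omega_0$ in $\cN'_\bC$, the numbers $r_j>0$ are small, and $\vartheta \in \bR^k$. They satisfy $Z(\delta_j)=r_je^{\ii\pi\vartheta_j}$. We choose the ranges so small that \eqref{eq:support} holds and $r_j<|Z(v)|$ for all heavy $v$. These vectors avoid the root hyperplanes and the parameter space is contractible, so they lift to a continuous family $\sigma(\Omega',r,\vartheta)$ in $\Stab^\dagger(X)$. We call such a lift a {\em chart} at $\Omega_0$, and fix one.

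\begin{lemma} \label{lm:W}
There are mutually orthogonal spherical objects $W_1,\dots,W_k$ such that $W_j$ has class $\delta_j$ and is stable of phase $\vartheta_j$ throughout the chart. Every stable object is heavy or a shift of some $W_j$.
\end{lemma}

\begin{proof}
A semistable object of class $\delta_j$ has mass $r_j$, so it has no heavy factor. Objects of classes $\delta_i$ and $-\delta_i$ cannot have the same phase, and the $\delta_i$ are linearly independent, so the object is stable. Take such an object $W_j$ at one point of the chart. The locus where it is semistable is closed, and equals the open locus where it is stable, so it is the whole chart. After an even shift, the phase of $W_j$ is $\vartheta_j$.

For non-isomorphic stable objects of the same phase, $\Hom^i$ vanishes unless $i=1$. Hence a stable object of class $\pm\delta_j$ is a shift of $W_j$. For $i \ne j$, one obtains $\Hom^*(W_i,W_j)=0$ from $\chi(\delta_i,\delta_j)=0$ by taking $\vartheta_i=\vartheta_j$.
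\end{proof}

\begin{lemma} \label{lm:mass}
Let $(\sigma_t)_{0 \le t \le 1}$ be a smooth path in the chart along which every $r_j$ is non-increasing, and let $L$ be the length of the path $\Omega_t$. Then $m_{\sigma_1}(E) \le e^{L/c} m_{\sigma_0}(E)$ for any $E$.
\end{lemma}

\begin{proof}
The stable factors $S$ of $E$ at time $t$ remain stable at nearby times $t'$, and $m_{\sigma_{t'}}(E) \le \sum_S |Z_{t'}(S)|$ with equality for $t'=t$. The mass of $W_j$ does not increase, and the logarithmic derivative of the mass of a heavy factor is at most $\|\dot\Omega_t\|/c$ by \eqref{eq:support}. This bounds the upper right derivative of the continuous function $\log m_{\sigma_t}(E)$.
\end{proof}

For $\theta \in \bR^k$, we write $\sigma \to \theta$ for the limit $(\Omega',r,\vartheta) \to (\Omega_0,0,\theta)$ in the chart. Let $\cP_\theta(\phi)$ consist of zero and the objects $F$ such that both $\phi^+_\sigma(F)$ and $\phi^-_\sigma(F)$ tend to $\phi$ as $\sigma \to \theta$.

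\begin{lemma} \label{lm:slicing}
The categories $\cP_\theta(\phi)$ form a slicing of $D^b(X)$. Let $E_i \in \cP_\theta(\phi_i)$ be the Harder--Narasimhan factors of an object $E$ for this slicing. For $\sigma$ sufficiently close to the limit, one has the following:
\begin{itemize}
 \item The $\sigma$-stable factors of $E$ are those of the objects $E_i$. Their number and their classes are bounded independently of $\sigma$.
 \item A $\sigma$-stable factor $S$ of $E_i$ is either heavy with $Z_0(S) \in \bR_{>0}e^{\ii\pi\phi_i}$, or $W_j[l]$ with $\theta_j+l=\phi_i$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lm:mass}, the mass of $E$ is bounded near the limit. By \eqref{eq:support}, the number of heavy factors is then bounded, and their classes $v$ lie in a finite set. Let $\Sigma \subset \bR$ be the union of the sets $\theta_j+\bZ$ and $\frac1\pi \arg Z_0(v)+\bZ$ for these $v$. It is finite modulo $\bZ$. Choose disjoint open intervals of equal length centered at the points of $\Sigma$. On a small connected neighborhood of the limit, the phases of all stable factors of $E$ lie in these intervals.

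Group the Harder--Narasimhan factors of $E$ according to the intervals. The resulting filtration is locally constant in $\sigma$, by the continuity of $\phi^\pm$ and the uniqueness of Harder--Narasimhan filtrations, and hence it is constant. Let $E_i$ be its factor for the interval centered at $\phi_i$. The stable factors of $E_i$ are as in the second assertion, so that $E_i \in \cP_\theta(\phi_i)$. The remaining axioms of a slicing are clear.

For each $j$, at most one shift of $W_j$ occurs in $E_i$. Its multiplicity is determined by $v(E_i)$ and the classes of the heavy factors, and is therefore bounded.
\end{proof}

In particular, an object $F \in \cP_\theta(\phi)$ satisfies $Z_0(F) \in \bR_{\ge 0}e^{\ii\pi\phi}$, and $Z_0(F)=0$ only if $F$ is a direct sum of shifts of the $W_j$. Define
$$
 w_\theta(E) = \sum_i e^{-\ii\pi\phi_i} v(E_i) \in \cN_\bC.
$$
By Lemma \ref{lm:slicing}, this is the limit as $\sigma \to \theta$ of the analogous sum over the $\sigma$-stable factors. The limit is taken jointly in all parameters, so $w_\theta(E)$ is continuous in $\theta$. When $\vartheta=\theta$, the phase of every stable factor of $E_i$ is $\phi_i+O(\|\Omega-\Omega_0\|)$, which gives
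\begin{equation} \label{eq:expansion}
 m_{\sigma(\Omega',r,\theta)}(E)
 = \Re \, (\Omega, w_\theta(E)) + O(\|\Omega-\Omega_0\|^2).
\end{equation}

Now let only $\theta_j$ vary. Lemma \ref{lm:slicing} shows that, outside a discrete set of values of $\theta_j$, the filtration of $E$ is locally constant, the factors with phases in $\theta_j+\bZ$ are direct sums of shifts of $W_j$, and the other phases are locally constant. Let $\nu_j(\theta_j)$ be the total number of these copies of shifts of $W_j$. Each contributes $e^{-\ii\pi\theta_j}\delta_j$ to $w_\theta(E)$, so that
\begin{equation} \label{eq:variation}
 \frac{\partial w_\theta(E)}{\partial\theta_j}
 = -\ii\pi \, \nu_j(\theta_j) \, e^{-\ii\pi\theta_j} \delta_j.
\end{equation}
It follows that the orthogonal projection $w'(E)$ of $w_\theta(E)$ to $\cN'_\bC$ does not depend on $\theta$. The same holds for the {\em limit mass}
$$
 m_0(E) = \sum_i |Z_0(E_i)| = (\Omega_0, w'(E)).
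$$
It also follows that
$$
 n_j(\theta_j) = \frac12 \chi(w_\theta(E),\delta_j),
 \qquad
 f_j(\theta_j) = \Re \big( e^{\ii\pi\theta_j} n_j(\theta_j) \big)
$$
depend only on $\theta_j$. By \eqref{eq:chart} and \eqref{eq:expansion}, $f_j$ is the derivative of the mass of $E$ with respect to $r_j$ at the limit. Integration of \eqref{eq:variation} gives
\begin{equation} \label{eq:f}
 f_j(\theta_j \pm t)
 = \Re \big( e^{\ii\pi(\theta_j \pm t)} n_j(\theta_j) \big)
 + \pi \int_0^t \nu_j(\theta_j \pm s) \sin \pi(t-s) \, ds
\end{equation}
for $t \ge 0$. In particular, $f_j$ is continuously differentiable and
\begin{equation} \label{eq:n}
 e^{\ii\pi\theta_j} n_j(\theta_j) = f_j(\theta_j) - \frac{\ii}{\pi} f_j'(\theta_j).
\end{equation}

\section{An inequality for orthogonal objects} \label{sc:inequality}

We keep the chart of Section \ref{sc:limit} and fix $\theta \in \bR^k$. In a dg enhancement of $D^b(X)$, represent each object by a one-sided twisted complex of its Harder--Narasimhan factors for $\cP_\theta$. If $E$ and $A$ have factors $E_i \in \cP_\theta(\phi_i)$ and $A_l \in \cP_\theta(\psi_l)$, then $\RHom(E,A)$ becomes a filtered complex with
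$$
 \gr^c \RHom(E,A) = \bigoplus_{\psi_l-\phi_i=c} \RHom(E_i,A_l),
$$
and composition is a morphism of filtered complexes. The levels are non-negative by the axioms of a slicing, and at most $2$ by Serre duality. One has
\begin{equation} \label{eq:e}
 e(\RHom(E,A)) = \chi \big( w_\theta(E), \overline{w_\theta(A)} \big).
\end{equation}
Serre duality for the subquotients of the filtration of $E$ shows that $\RHom(W_j,E)$ has the same normal form as $\RHom(E,W_j)^\dagger$.

\begin{lemma} \label{lm:compose}
For any objects $E$ and $A$, one has
$$
 I(\RHom(E,A)) \ge \sum_{j=1}^k I \big( \RHom(E,W_j) \otimes \RHom(W_j,A) \big).
$$
\end{lemma}

\begin{proof}
We apply Lemma \ref{lm:injective} to the composition. Let $F \in \cP_\theta(\phi)$ and $G \in \cP_\theta(\psi)$ with $\phi \le \psi < \phi+1$. Let $\cA$ be the abelian category $\cP_\theta([\phi,\phi+1))$, and $W_j'$ be the shift of $W_j$ which belongs to $\cA$. Since both tensor factors have non-negative levels, it suffices to show that
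\begin{equation} \label{eq:compose}
 \bigoplus_j \Hom(F,W_j') \otimes \Hom(W_j',G) \to \Hom(F,G)
\end{equation}
is injective.

The values of $Z_0$ on $\cA$ lie in a convex cone which contains no line. Hence $Z_0$ vanishes on every subobject and every quotient of $W_j'$, so these are extensions of the objects $W_i'$. Since the $\delta_i$ are linearly independent, $W_j'$ is simple in $\cA$. It follows that the first of the natural maps
$$
 F \to \bigoplus_j \Hom(F,W_j')^\vee \otimes W_j',
 \qquad
 \bigoplus_j \Hom(W_j',G) \otimes W_j' \to G
$$
is an epimorphism and the second is a monomorphism. The source of \eqref{eq:compose} is the space of morphisms between these two semisimple objects, so \eqref{eq:compose} is injective.
\end{proof}

\begin{lemma} \label{lm:bars}
Let $P_j=\RHom(E,W_j)$. For all but countably many $s \in (0,1)$, one has
$$
 N_{P_j}(s) = \nu_j(\theta_j-s),
 \qquad
 N_{P_j^\dagger}(s) = \nu_j(\theta_j+s).
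$$
\end{lemma}

\begin{proof}
Put $\psi=\theta_j-s$. We may assume that $\psi$ is not congruent modulo $\bZ$ to any $\theta_i$, or to $\frac1\pi \arg Z_0(v)$ for any heavy $v$. By \eqref{eq:N},
$$
 N_{P_j}(s) = \sum_{l \in \bZ} \dim \Hom(E_{\ge \psi+l}, W_j[l]),
$$
where $E_{\ge \psi+l}$ is the part of the Harder--Narasimhan filtration with phases at least $\psi+l$.

Decrease the $j$th angle from $\theta_j$ to $\psi$. No factor of $E$ has a phase in $\psi+\bZ$ until the end of this process, when the shifts of $W_j$ reach $\psi+\bZ$ from above. Hence $E_{\ge \psi+l}$ does not change. At the end, its factor of phase $\psi+l$ is a direct sum of copies of $W_j[l]$, and its other factors have larger phases. The number of these copies is therefore $\dim \Hom(E_{\ge \psi+l}, W_j[l])$, which proves the first equality.

For the second, put $\psi=\theta_j+s$. One has
$$
 N_{P_j^\dagger}(s) = \sum_{l \in \bZ} \dim \Hom(W_j[l], E_{\le \psi+l}),
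$$
and the same argument applies when the angle is increased to $\psi$.
\end{proof}

We can now state the inequality. Its hypothesis says that the mass of $E$ does not decrease to first order in any direction normal to the root hyperplanes.

\begin{theorem} \label{th:inequality}
Assume that the functions $f_1,\dots,f_k$ associated with $E$ are non-negative on $\bR$. Then one has
$$
 \Re \chi \big( w'(E), \overline{w'(A)} \big) \ge 0
$$
for any $A \in E^\perp$.
\end{theorem}

\begin{proof}
The left hand side does not depend on $\theta$, so we are free to choose $\theta$. Fix $\varepsilon>0$. Since $f_j$ is continuously differentiable and bounded below, there is $\theta_j$ such that
$$
 f_j(\theta_j) \le \inf f_j + \varepsilon/2,
 \qquad
 |f_j'(\theta_j)| \le \varepsilon/2.
$$
As $f_j \ge 0$, it follows from \eqref{eq:n} that $|n_j(\theta_j)| \le \inf f_j+\varepsilon$.

For this $\theta$, put $P_j=\RHom(E,W_j)$ and $Q_j=\RHom(W_j,A)$. One has $e(P_j)=2e^{\ii\pi\theta_j}n_j(\theta_j)$ by \eqref{eq:e}. By Lemma \ref{lm:bars} and \eqref{eq:f}, the left hand side of \eqref{eq:hyp} is
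$$
 f_j(\theta_j \mp t) + \Re \big( e^{\ii\pi(\theta_j \mp t)} n_j(\theta_j) \big)
 \ge \inf f_j - |n_j(\theta_j)|
 \ge -\varepsilon,
$$
with the upper sign for $R=P_j$ and the lower sign for $R=P_j^\dagger$. Thus Lemma \ref{lm:tensor} applies to $(P_j,Q_j)$.

Both $\RHom(E,A)$ and $\RHom(A,E)$ are acyclic. Lemmas \ref{lm:acyclic}, \ref{lm:compose} and \ref{lm:tensor} give
\begin{align*}
 2 \Re \chi \big( w_\theta(E), \overline{w_\theta(A)} \big)
 &= I(\RHom(E,A)) + I(\RHom(A,E)) \\
 &\ge \sum_j \big( I(P_j \otimes Q_j) + I(P_j^\dagger \otimes Q_j^\dagger) \big) \\
 &\ge \sum_j \Re \big( e(P_j)e(Q_j) \big)
  - \varepsilon \sum_j \dim \Hom^*(W_j,A).
\end{align*}
On the other hand, $e(P_j)e(Q_j)=\chi(w_\theta(E),\delta_j)\,\chi(\delta_j,\overline{w_\theta(A)})$. Since the $\delta_j$ are mutually orthogonal and $\chi(\delta_j,\delta_j)=2$, one has
$$
 2\chi \big( w_\theta(E), \overline{w_\theta(A)} \big) - \sum_j e(P_j)e(Q_j)
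 = 2\chi \big( w'(E), \overline{w'(A)} \big).
$$
The theorem follows by letting $\varepsilon$ tend to zero.
\end{proof}

\section{Minima of the mass} \label{sc:minimum}

We first deal with stability conditions near a cusp. Let $v \in \cN$ be primitive and isotropic, and let $\sigma \in \Stab^\dagger(X)$ be generic with respect to $v$, with $Z(v) \in \bR_{<0}$. By Bayer and Macr\`i \cite[Sections 6 and 7]{BM14}, there are a twisted K3 surface $(Y,\alpha)$ and an equivalence $\Phi : D^b(X) \to D^b(Y,\alpha)$ which identifies the $\sigma$-stable objects of class $v$ and phase $1$ with the skyscraper sheaves.

We identify the two categories by $\Phi$, so that the rank of a class $u$ is $-(u,v)$. By \cite[Section 10]{Bri08} and its twisted version \cite[Section 3]{HMS08}, the heart of $\sigma$ is a tilt of the category of twisted sheaves with respect to slope stability for a real ample class. Its objects $S$ have cohomology sheaves only in degrees $-1$ and $0$. The sheaf $H^{-1}(S)$ is torsion-free, and its slope-stable factors have $\Im Z \le 0$. The slope-stable factors of the torsion-free quotient of $H^0(S)$ have $\Im Z>0$.

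\begin{lemma} \label{lm:cusp}
Let $\sigma \in \Stab^\dagger(X)$ be normalized and put $m=m_\sigma(E)$. If there is a primitive isotropic $v \in \cN$ with
$$
 |Z(v)| \, \big( m+\sqrt{m^2+2} \big) < 1,
$$
then $E$ satisfies {\rm (iii)} of Theorem \ref{th:main}.
\end{lemma}

\begin{proof}
After a small perturbation and a rotation, we may assume that $\sigma$ is generic with respect to $v$ and $Z(v)=-\epsilon<0$. Then $v=-\epsilon(\Re\Omega+z)$ for a vector $z$ of square $-1$ which is orthogonal to $\Re\Omega$ and $\Im\Omega$. For any class $u$ with $(u,u) \ge -2$, one has
\begin{equation} \label{eq:rank}
 \rank u = \epsilon \big( \Re Z(u) + (u,z) \big),
 \qquad
 (u,z)^2 \le |Z(u)|^2+2.
\end{equation}
Let $S$ be a stable factor of $E$, shifted into the heart. Since $|Z(S)| \le m$, \eqref{eq:rank} gives $\rank S=0$. It suffices to show that $H^{-1}(S)=0$, since $S$ is then a torsion sheaf.

Otherwise, both $H^{-1}(S)$ and the torsion-free quotient $T$ of $H^0(S)$ are non-zero. Let $G$ be a slope-stable factor of either of them. It is a simple sheaf, so its class has square at least $-2$, and $|\Im Z(G)| \le \Im Z(S) \le m$. If $\Re Z(G) \le 0$, then \eqref{eq:rank} gives $\rank G \le \epsilon\sqrt{m^2+2}<1$, which is impossible. Hence $\Re Z(G)>0$ for all $G$. The subobject $H^{-1}(S)[1]$ of $S$ thus has phase greater than $1/2$, and the quotient $T$ has phase less than $1/2$. This contradicts the stability of $S$.
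\end{proof}

From now on we assume \eqref{eq:star}. Let $\mu$ be the infimum of $m_\sigma(E)$ over all normalized $\sigma \in \Stab^\dagger(X)$. Neither $\mu$ nor the statement of Theorem \ref{th:main} changes if $E$ is replaced with its image under an autoequivalence preserving $\Stab^\dagger(X)$.

\begin{lemma} \label{lm:attained}
Assume that $E$ does not satisfy {\rm (iii)}. After such a replacement, there is a chart at a normalized $\Omega_0 \in \cP^+$ for which $m_0(E)=\mu$.
\end{lemma}

\begin{proof}
Take normalized $\sigma_n$ with $m_{\sigma_n}(E) \to \mu$. By Lemma \ref{lm:cusp}, $|Z_n(v)|$ is bounded away from zero for non-zero isotropic $v \in \cN$. The positive definite forms $2|Z_n(v)|^2-(v,v)$ on $\cN$ dominate $|(v,v)|$, so their minima are bounded away from zero. They all have the same determinant. By Mahler's criterion, they have bounded Gram matrices in suitable bases of $\cN$.

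In these bases, the Gram matrices of the Mukai pairing are bounded and integral, and hence constant along a subsequence. Therefore a subsequence of $(\Omega_n)$ converges modulo $O(\cN)$. Every orientation-preserving Hodge isometry of the Mukai lattice is induced by an autoequivalence preserving $\Stab^\dagger(X)$ \cite[Proposition 7.9]{Har12}, so such autoequivalences induce a subgroup of finite index in $O(\cN)$. After passing to a further subsequence, we find such autoequivalences $\Phi_n$ for which the central charges of $\Phi_n\sigma_n$ converge to a normalized $\Omega_0 \in \cP^+$.

For large $n$, choose a chart at $\Omega_0$ containing $\Phi_n\sigma_n$, and let $\mu_n$ be the limit mass of $\Phi_n(E)$ in this chart. Lemma \ref{lm:mass} for the segment towards $\Omega_0$ gives
$$
 \mu_n \le (1+o(1)) \, m_{\sigma_n}(E).
$$
One also has $\mu_n \ge \mu$. Indeed, as $\Omega \to \Omega_0$, a stability condition in the chart can be normalized by an element of $\widetilde{GL}{}_2^+(\bR)$ tending to the identity, which changes masses by a factor tending to $1$. Hence $\mu_n \to \mu$.

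Each $\mu_n$ is a sum of numbers $|Z_0(v)|$ with $v$ heavy, and by \eqref{eq:support} only finitely many such sums lie below a given bound. Thus $\mu_n=\mu$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $A \in E^\perp$ be non-zero. We may assume that (iii) fails, and take a chart as in Lemma \ref{lm:attained}.

Let $\xi \in \cN'_\bC$ be orthogonal to $\Pi$. For any $r \in \bR_{>0}^k$ and $\theta \in \bR^k$, consider $\sigma_t=\sigma(\Omega_0+t\xi,tr,\theta)$ for small $t>0$. The Gram matrix of the real and imaginary parts of its central charge is $1+O(t^2)$, so that $m_{\sigma_t}(E) \ge \mu-O(t^2)$. On the other hand, \eqref{eq:expansion} gives
$$
 m_{\sigma_t}(E)
 = \mu + t \Big( \Re \, (\xi,w'(E)) + \sum_j r_j f_j(\theta_j) \Big) + O(t^2).
$$
Since $\xi$, $r$ and $\theta$ are arbitrary, one has $w'(E) \in \Pi \otimes \bC$ and $f_j \ge 0$ for all $j$.

It follows that the pairing of $w'(E)$ with any vector can be computed after projecting to $\Pi \otimes \bC$. The map $Z_0$ is an isometry from $\Pi$ to $\bC$. Hence Theorem \ref{th:inequality} gives
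\begin{equation} \label{eq:final}
 0 \le \Re \chi \big( w'(E), \overline{w'(A)} \big)
 = - \sum_{i,l} |Z_0(E_i)| \, |Z_0(A_l)| \cos^2 \pi(\phi_i-\psi_l),
\end{equation}
where $E_i \in \cP_\theta(\phi_i)$ and $A_l \in \cP_\theta(\psi_l)$ are the factors of $E$ and $A$ for an arbitrary $\theta$. Every term of the sum is therefore zero.

Suppose first that $m_0(A)>0$. Then, for every $\theta$, all $\phi_i$ with $Z_0(E_i) \ne 0$ are congruent modulo $\bZ$ to a single number $\phi$. If $m_0(E)>0$, then $\phi$ modulo $\bZ$ does not depend on $\theta$, because
$$
 (\overline{\Omega}_0, w'(E)) = m_0(E) \, e^{-2\ii\pi\phi}.
$$
If $m_0(E)=0$, put $\phi=0$. Take $\theta=(\phi,\dots,\phi)$ and $\sigma=\sigma(\Omega_0,r,\theta)$ with $r$ small. By Lemma \ref{lm:slicing}, every $\sigma$-stable factor $S$ of $E$ has $Z_0(S) \in \bR e^{\ii\pi\phi}$. By \eqref{eq:chart}, the difference $Z-Z_0$ takes values in the same line. Hence all phases of $E$ lie in $\phi+\bZ$, and (i) holds for a rotation of $\sigma$.

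Suppose next that $m_0(A)=0$. Then $A$ is an iterated extension of shifts of the $W_j$. Since these are mutually orthogonal, $A$ has a non-zero direct summand which is built from a single $W=W_j$, and we replace $A$ with this summand. The first Harder--Narasimhan factor gives a triangle
$$
 W[n]^{\oplus q} \to A \to A' \to W[n+1]^{\oplus q}
$$
with $q>0$, where $A'$ is an extension of objects $W[n']$ with $n'<n$. If $\Hom^*(E,W) \ne 0$, let $a$ be its lowest non-zero degree. Then $\Hom^{a-n-1}(E,A')=0$, so $\Hom^a(E,W)^{\oplus q}$ injects into $\Hom^{a-n}(E,A)=0$, a contradiction. Hence $W \in E^\perp$ and (ii) holds. This completes the proof.
\end{proof}

\begin{remark}
The condition \eqref{eq:star} is used only to ensure that the roots orthogonal to the limit point $\Omega_0$ are mutually orthogonal. In particular, the case $k=0$ of \eqref{eq:final} holds on every projective K3 surface. It says that if the mass of $E$ has a critical point among normalized stability conditions, then at that point each phase of $E$ differs from each phase of any object of $E^\perp$ by an element of $\frac12+\bZ$.
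\end{remark}

\begin{remark} \label{rm:split}
Let $\rho=1$. Take a smooth connected curve $C \subset X$, a point $x \notin C$, and a line bundle $L$ on $C$ with $H^1(L)=0$. The objects $\cO_X[1]$, $L$ and $\cO_x$ have linearly independent Mukai vectors, and so form a spanning class. Their only morphisms in non-positive degrees are scalar endomorphisms. Hence they are the simple objects in the heart of a bounded t-structure on the triangulated subcategory that they generate. This subcategory is therefore closed under direct summands, and its Grothendieck group is $\bZ^3$. It is a proper subcategory, since the Grothendieck group of $X$ is not finitely generated by Mumford's theorem \cite{Mum68}.
\end{remark}

\end{document}
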